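\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[colorlinks, citecolor=blue, linkcolor=red]{hyperref}

\newcommand{\bM}{\mathbb{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\rC}{\mathrm{C}}
\renewcommand{\phi}{\varphi}
\newcommand{\qand}{\quad\text{and}\quad}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}

\title{Minimal boundaries via lexicographically maximal states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

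\begin{abstract}
Clou\^atre and Thompson proved that the Choquet boundary of a unital operator algebra is its minimal boundary exactly when the algebra has the Bishop property. The difficulty in this theorem lies in producing boundary representations that attain the norm. We obtain these directly, as GNS representations of pure states that successively maximize the values $\phi(w^*w)$ as $w$ runs through the words in the algebra and its adjoint. This gives a short proof of the minimality theorem from the theorems of Krein--Milman and Stinespring, with no separability assumption. The same construction gives a short proof of their theorem on peak projections.
\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

For a uniform algebra on a compact metric space, the points with only one representing measure are exactly those at which some function in the algebra peaks. They make up the Choquet boundary, which is the smallest set on which every function in the algebra attains its norm. These facts go back to Bishop \cite{bishop}; see also \cite[Section 8]{phelps}.

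Now let $\A\subset B(\H)$ be a unital operator algebra. Following Arveson \cite{arveson1969}, an irreducible $*$-representation $\beta$ of $\rC^*(\A)$ is called a \emph{boundary representation} for $\A$ if $\beta|_\A$ has no completely contractive extension to $\rC^*(\A)$ other than $\beta$. These representations form the non-commutative Choquet boundary. The main theorem of Clou\^atre and Thompson in \cite{CTmin}, restated as Theorem \ref{T:C} below, determines when this boundary is minimal. Our aim is to give it a simple and complete proof.

To state it, say that a $*$-representation $\pi:\rC^*(\A)\to B(\H_\pi)$ \emph{locally norms} a matrix $B\in\bM_n(\A)$ if
\[
\|P_F\pi^{(n)}(B)|_F\|=\|B\|
\]
for some finite-dimensional subspace $F\subset\H_\pi^{(n)}$, where $\pi^{(n)}$ denotes $\pi$ applied entrywise. The definitions of \cite{CTmin} then read as follows. A set of irreducible $*$-representations of $\rC^*(\A)$ is a \emph{boundary} for $\A$ if each matrix over $\A$, of any size, is locally normed by one of its members. An irreducible $*$-representation $\pi$ is a \emph{local $\A$-peak representation} if some matrix over $\A$ of norm $1$ is locally normed by no irreducible $*$-representation unitarily inequivalent to $\pi$. Finally, $\A$ has the \emph{Bishop property} in $\rC^*(\A)$ if each of its boundary representations is a local $\A$-peak representation.

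The substance of the minimality theorem is that the boundary representations form a boundary, a fact which \cite{CTmin} imports from \cite[Theorem 2.10]{CTfin}. Even their existence was open for over forty years. Building on the maximal dilations of Dritschel and McCullough \cite{DM}, Arveson \cite{arveson2008} settled the separable case by disintegration theory, and Kleski \cite{kleski} showed that the norm is then attained. Davidson and Kennedy \cite{DK2015} removed separability by means of a transfinite sequence of dilations, each chosen to preserve purity. They later found a simpler proof within their non-commutative Choquet theory \cite{DKnc},\cite{DKsurvey}. There, one takes a minimal closed face of completely positive maps that is hereditary for the dilation order. Convex non-commutative functions, which are monotone for that order and separate such maps, are used to show that the face is a single point.

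In Section \ref{S:states}, we give a direct proof of the required fact (Corollary \ref{C:norm}).

\begin{theoremx}\label{T:A}
Each matrix over a unital operator algebra $\A$ is locally normed by a boundary representation for $\A$.
\end{theoremx}

The idea is to well-order the words $w$ in $\A\cup\A^*$, shorter words first, and to maximize the quantities $\phi(w^*w)$ over the states $\phi$, one after another. If the GNS representation of a maximizer had a second extension, then the first word to detect it would contradict maximality. The closest earlier argument is that of \cite{DKnc}, with which we share the strategy of shrinking a face. What is new, to our knowledge, is the use of these explicit functionals in this order. It makes the dilation order, the convex non-commutative functions and their separation theorem unnecessary, and it yields the uniqueness of the extension without passing through maximal dilations.

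Section \ref{S:peak} applies the construction to peak projections, whose definition is recalled there. We recover \cite[Theorem A]{CTmin} (see Theorem \ref{T:peak}).

\begin{theoremx}\label{T:B}
Let $\A$ be a unital operator algebra, and suppose that the support projection of a unital $*$-representation $\pi$ of $\rC^*(\A)$ is an $\A$-peak projection. Then some set of boundary representations for $\A$ has a common kernel $\fJ_\pi$ satisfying
\[
\A\cap\fJ_\pi\subset\ker\pi\subset\fJ_\pi \qand \rC^*(\A\cap\fJ_\pi)=\ker\pi.
\]
\end{theoremx}

The original proof combines the dilation theorem of \cite{DK2015} with results on matrix convexity \cite{farenick},\cite{HL} and on peak interpolation \cite{hay},\cite{blecher}. Ours requires only Section \ref{S:states} and the mean ergodic theorem.

In Section \ref{S:min}, which is independent of Section \ref{S:peak}, we complete the proof of the main theorem, \cite[Theorem C]{CTmin}.

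\begin{theoremx}\label{T:C}
For a unital operator algebra $\A\subset B(\H)$, the following are equivalent.
\begin{enumerate}[{\rm (i)}]
\item $\A$ has the Bishop property in $\rC^*(\A)$.
\item The boundaries for $\A$ are exactly those sets of irreducible $*$-representations of $\rC^*(\A)$ that contain a unitarily equivalent copy of every boundary representation for $\A$.
\end{enumerate}
\end{theoremx}

All three statements are known, and our contribution lies in the proofs. We do not revisit the results of \cite{CTmin} on multiplier algebras or on boundaries for $\rC^*$-algebras.

\section{Boundary representations from pure states}\label{S:states}

Throughout, $\A\subset B(\H)$ is a unital operator algebra and $\fT=\rC^*(\A)$. Representations act on non-zero Hilbert spaces. Besides the GNS construction and the Krein--Milman theorem, we use two textbook facts \cite[Chapters 3 and 4]{paulsen}. A unital linear map $\psi:\fT\to B(\H_\psi)$ is completely contractive if and only if it is completely positive. In that case, Stinespring's theorem provides a Hilbert space $\K\supset\H_\psi$ and a unital $*$-representation $\rho:\fT\to B(\K)$ such that $\psi(t)=P_{\H_\psi}\rho(t)|_{\H_\psi}$ for all $t\in\fT$.

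We begin with the classical device of finding an extreme point by successive maximization.

\begin{lemma}\label{L:lex}
Let $\W$ be a non-empty subset of $\fT$ with a well-ordering $\prec$. There is a pure state $\omega$ on $\fT$ with the following property. If $w\in\W$ and $\phi$ is a state such that $\phi(u^*u)=\omega(u^*u)$ for all $u\prec w$, then $\phi(w^*w)\leq\omega(w^*w)$.
\end{lemma}
\begin{proof}
Recursively, let $\E_w$ be the set of maximizers of $\phi\mapsto\phi(w^*w)$ on $\bigcap_{u\prec w}\E_u$, where the empty intersection is the whole state space. By compactness and induction, the sets $\E_w$ form a decreasing family of non-empty weak-$*$ closed faces of the state space. Their intersection is again such a face. By the Krein--Milman theorem it has an extreme point $\omega$, which is therefore a pure state. If $\phi(u^*u)=\omega(u^*u)$ for all $u\prec w$, then induction on $u$ shows that $\phi\in\E_u$ for all $u\prec w$. Since $\omega\in\E_w$, the inequality follows.
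\end{proof}

The next result is the heart of the paper. The element $b$ in its statement is needed only in Section \ref{S:peak}.

\begin{theorem}\label{T:key}
Let $a,b\in\A$. There are a boundary representation $\beta:\fT\to B(\H_\beta)$ for $\A$ and a unit vector $\xi\in\H_\beta$ such that
\begin{enumerate}[{\rm (i)}]
\item $\|\beta(a)\xi\|=\|a\|$, and
\item $\|\beta(b)\xi\|^2\geq\phi(b^*b)$ for every state $\phi$ on $\fT$ with $\phi(a^*a)=\|a\|^2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\W\subset\fT$ be the set of finite products of elements of $\A\cup\A^*$, and define the length of $w\in\W$ as the least number of factors needed to express it. Well-order $\W$ so that shorter elements precede longer ones, starting with $a$ and then $b$ (if $b\neq a$). Each $w\in\W$ can thus be written as
\begin{equation}\label{Eq:split}
w=sv,\quad\text{where } s\in\A\cup\A^* \text{ and either } v=I \text{ or } v\prec w.
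\end{equation}
Let $\omega$ be the pure state from Lemma \ref{L:lex}, and let $\beta:\fT\to B(\H_\beta)$ be its GNS representation, with cyclic unit vector $\xi$. Then $\beta$ is irreducible. Since $\|a\|^2$ is the maximum of $\phi(a^*a)$ over all states, the lemma applied to $w=a$ and $w=b$ gives (i) and (ii).

Let $\psi:\fT\to B(\H_\beta)$ be a completely contractive map agreeing with $\beta$ on $\A$. It is unital and completely positive, so it also agrees with $\beta$ on $\A^*$. Let $\rho:\fT\to B(\K)$ be a Stinespring dilation of $\psi$, and let $P$ be the projection of $\K$ onto $\H_\beta$. We claim that
\begin{equation}\label{Eq:claim}
\rho(w)\xi=\beta(w)\xi,\quad w\in\W.
\end{equation}
Assume inductively that this holds for all $u\prec w$, and write $w=sv$ as in \eqref{Eq:split}. Then $\rho(v)\xi=\beta(v)\xi\in\H_\beta$, whence
\[
P\rho(w)\xi=P\rho(s)\beta(v)\xi=\psi(s)\beta(v)\xi=\beta(w)\xi.
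\]
On the other hand, the state $\phi=\langle\rho(\cdot)\xi,\xi\rangle$ satisfies $\phi(u^*u)=\|\beta(u)\xi\|^2=\omega(u^*u)$ for all $u\prec w$. By the choice of $\omega$,
\[
\|\rho(w)\xi\|^2=\phi(w^*w)\leq\omega(w^*w)=\|\beta(w)\xi\|^2=\|P\rho(w)\xi\|^2.
\]
Hence $\rho(w)\xi=P\rho(w)\xi=\beta(w)\xi$, which proves \eqref{Eq:claim}.

The span of $\W$ is dense in $\fT$, so $\rho(t)\xi=\beta(t)\xi$ for all $t\in\fT$. For $r,t\in\fT$ we obtain
\[
\psi(t)\beta(r)\xi=P\rho(t)\rho(r)\xi=P\beta(tr)\xi=\beta(t)\beta(r)\xi.
\]
As $\xi$ is cyclic, $\psi=\beta$. Thus $\beta$ is a boundary representation for $\A$.
\end{proof}

The step from equality of norms to equality of vectors also underlies Arveson's notion of maximality at a vector \cite[Section 2]{arveson2008}. The multiplication of $\A$ played no role above, so the proof applies equally to operator systems.

We pass to matrices by an argument of Kleski recorded in \cite[Theorem 3.1]{DK2015}, which includes the easy half of a theorem of Hopenwasser \cite{hopenwasser}.

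\begin{corollary}\label{C:norm}
Each $B\in\bM_n(\A)$ is locally normed by a boundary representation for $\A$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{T:key} with $a=b=B$ to the algebra $\bM_n(\A)$, which generates $\bM_n(\fT)$. Like any unital $*$-representation of $\bM_n(\fT)$, the resulting boundary representation may be identified with $\beta^{(n)}$ for a $*$-representation $\beta$ of $\fT$, and $\beta$ is irreducible because $\beta^{(n)}$ is. If $\psi$ is a completely contractive extension of $\beta|_\A$ to $\fT$, then $\psi^{(n)}$ is a completely contractive extension of $\beta^{(n)}|_{\bM_n(\A)}$. Hence $\psi^{(n)}=\beta^{(n)}$ and $\psi=\beta$, so $\beta$ is a boundary representation for $\A$. Finally, there is a unit vector $\xi$ with $\|\beta^{(n)}(B)\xi\|=\|B\|$, and we take $F=\operatorname{span}\{\xi,\beta^{(n)}(B)\xi\}$.
\end{proof}

\section{Peak projections and the Choquet boundary}\label{S:peak}

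We regard $\fT^{**}$ as the von Neumann algebra generated by $\fT$ in its universal representation, and extend states normally to it. For a closed subspace $X\subset\fT$, the weak-$*$ closure of $X$ in $\fT^{**}$ is $X^{\perp\perp}$, and $X^{\perp\perp}\cap\fT=X$ by the Hahn--Banach theorem.

The \emph{support projection} of a unital $*$-representation $\pi$ of $\fT$ is the central projection $\fs_\pi\in\fT^{**}$ determined by $(\ker\pi)^{\perp\perp}=\fT^{**}(I-\fs_\pi)$. Thus
\begin{equation}\label{Eq:ker}
\ker\pi=\{t\in\fT:t\fs_\pi=0\}.
\end{equation}
As in \cite{CTmin}, $\fs_\pi$ is an \emph{$\A$-peak projection} if there is a contraction $a\in\A$ with $a\fs_\pi=\fs_\pi$, such that $\|\psi(a^*a)\|=1$ implies $\|\psi(\fs_\pi)\|=1$ for each unital completely positive map $\psi$ from $\fT$ into a matrix algebra. By \eqref{Eq:ker}, such an element $a$ satisfies
\begin{equation}\label{Eq:peak}
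\pi(a)=I,\qand \phi(\fs_\pi)=1 \text{ for every state } \phi \text{ with } \phi(a^*a)=1.
\end{equation}

The following lemma corresponds to one in \cite[Section 3]{CTmin}. We keep the concluding step of the proof given there, and replace its appeal to peak interpolation by the mean ergodic theorem. Recovering a peak projection from the powers of a peaking element is a familiar idea; compare \cite{hay}.

\begin{lemma}\label{L:ker}
If $\fs_\pi$ is an $\A$-peak projection, then $\rC^*(\A\cap\ker\pi)=\ker\pi$.
\end{lemma}
\begin{proof}
Let $a$ be as above, and put $\fD=\rC^*(\A\cap\ker\pi)\subset\ker\pi$. In the universal representation, the range of $\fs_\pi$ is the space of fixed vectors of $a$. Indeed, one inclusion follows from $a\fs_\pi=\fs_\pi$, and the other from \eqref{Eq:peak} applied to vector states. The Ces\`aro means of the powers of a contraction converge strongly to the projection onto its fixed vectors. Hence the bounded sequence
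\[
e_n=I-\frac1n\sum_{k=1}^n a^k\in\A\cap\ker\pi
\]
converges weak-$*$ to $p=I-\fs_\pi$. For $b\in\A$ we have $be_n\in\A\cap\ker\pi$, so $bp\in\fD^{\perp\perp}$. Since $t\mapsto tp$ is a $*$-homomorphism and $\A$ generates $\fT$, it follows that $\fT p\subset\fD^{\perp\perp}$. If $t\in\ker\pi$, then \eqref{Eq:ker} gives $t=tp\in\fD^{\perp\perp}\cap\fT=\fD$.
\end{proof}

We can now prove Theorem \ref{T:B}, with an explicit choice of boundary representations.

\begin{theorem}\label{T:peak}
Assume that $\fs_\pi$ is an $\A$-peak projection. Let $\sB_\pi$ consist of one member of each unitary equivalence class of boundary representations for $\A$ that vanish on $\ker\pi$, and let $\fJ_\pi=\bigcap_{\beta\in\sB_\pi}\ker\beta$. Then
\[
\A\cap\fJ_\pi\subset\ker\pi\subset\fJ_\pi \qand \rC^*(\A\cap\fJ_\pi)=\ker\pi.
\]
\end{theorem}
\begin{proof}
By definition, $\ker\pi\subset\fJ_\pi$. Let $a$ be a contraction satisfying \eqref{Eq:peak}, so that $\|a\|=1$. Given $b\in\A\cap\fJ_\pi$, take $\beta$ and $\xi$ from Theorem \ref{T:key} and put $\omega=\langle\beta(\cdot)\xi,\xi\rangle$. Then $\omega(a^*a)=1$, so $\omega(\fs_\pi)=1$. By \eqref{Eq:ker} and the Cauchy--Schwarz inequality, $\omega$ vanishes on $\ker\pi$. Since $\ker\pi$ is an ideal and $\xi$ is cyclic, $\beta$ vanishes on it too. Thus $\beta$ is equivalent to a member of $\sB_\pi$, and $\beta(b)=0$.

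Every vector state of $\pi$ takes the value $1$ at $a^*a$, so Theorem \ref{T:key}(ii) gives $\|\pi(b)\|\leq\|\beta(b)\xi\|=0$. We conclude that $\A\cap\fJ_\pi=\A\cap\ker\pi$, and Lemma \ref{L:ker} completes the proof.
\end{proof}

\section{The Bishop property and minimality}\label{S:min}

Once Corollary \ref{C:norm} is available, the main theorem follows by unwinding the definitions, as in \cite[Section 4.1]{CTmin}. Note that whether a representation locally norms a given matrix depends only on its unitary equivalence class.

\begin{proof}[Proof of Theorem \ref{T:C}]
(i) $\Rightarrow$ (ii): By Corollary \ref{C:norm}, a set of irreducible $*$-representations containing a copy of every boundary representation is a boundary. Conversely, let $\Delta$ be a boundary and let $\beta$ be a boundary representation. By (i), there is a matrix over $\A$ that is locally normed by no irreducible $*$-representation inequivalent to $\beta$. Some member of $\Delta$ locally norms this matrix, and that member must be equivalent to $\beta$.

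(ii) $\Rightarrow$ (i): Let $\beta$ be a boundary representation. Form $\Delta$ by choosing one member of each equivalence class of irreducible $*$-representations other than the class of $\beta$. By (ii), $\Delta$ is not a boundary, so some matrix $B$ over $\A$ is locally normed by no member of $\Delta$. If $\Delta$ is empty we may take $B=I$, and otherwise $B\neq0$ automatically. The matrix $B/\|B\|$ then shows that $\beta$ is a local $\A$-peak representation.
\end{proof}

We close by noting that the existence of boundary representations is an unavoidable part of any proof of Theorem \ref{T:C}. An algebra with none would satisfy (i) vacuously, and (ii) would then make the empty set a boundary.

\end{document}
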